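# Analyzing the $k$-Lookahead Auction is Easy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit the sale of a single item to bidders with correlated values. The main theorem of Dobzinski, Fu and Kleinberg [STOC'11] says that the $k$-lookahead auction, which sells only to the $k$ highest bidders, is a $\frac{3k-1}{2k-1}$-approximation to the optimal revenue. We give a simpler proof, made of two short lemmas and one line of calculation. It covers both deterministic and truthful-in-expectation mechanisms. One more line yields the stronger ratio $1+e^{-(1-1/k)}$ of Chen, Hu, Lu and Wang [WINE'11].

# 1 Introduction

Myerson [6] determined the revenue-maximizing auction for bidders with independent values. For correlated values no comparable description is known, and Ronen [8] proposed to settle for approximation. His *lookahead auction* deals only with the highest bidder, and uses the other bids to choose a price. The *$k$-lookahead auction* deals with the set $K$ of the $k$ highest bidders, and runs the best auction for them given the other bids.

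Ronen's proof of a factor of 2 is very short. Let $r$ be the highest value outside $K$. An optimal auction collects at most $r$ from the bidders outside $K$. An auction for $K$ can earn $r$, and it can alternatively earn whatever the optimal auction collects from $K$. One of these amounts is at least half of the optimum.

Dobzinski, Fu and Kleinberg [2] improved the factor to $\frac{3k-1}{2k-1}$, and derived their polynomial-time approximation mechanisms from this theorem. Chen, Hu, Lu and Wang [1] improved it to $1+e^{-(1-1/k)}$. Dobzinski and Uziely [3] showed that the limit $1+1/e$ is best possible.

**Our Results**

We prove both upper bounds by extending Ronen's argument with one observation. A bidder whose value exceeds $r/q$ is willing to pay $r$ for a lottery ticket that wins the item with probability $q$. If such a bidder is present, we raise $r$ using only a $q$ fraction of the item, and use the rest to imitate the optimal auction. Otherwise we raise $r$ by selling the whole item. Thus *a single auction earns $r$ on every profile, and on top of it a constant fraction of the optimal revenue from high bidders.*

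**Open Questions**

The exact ratio for fixed $k\ge 3$ is left open in [3]. In our proof $k$ enters only once, when we set one bidder aside and lose his share of the revenue. Can this loss be reduced when $k\geq 3$?

**Relation to Earlier Work**

The bounds are not new; our contribution is the proof. The analysis in [2, Section 5.1] splits the optimal revenue into four parts and compares three auctions against them. It takes four lemmas and two successive case distinctions.

The ingredients of our auction come from that analysis, notably the idea of a *pivot* bidder. Our auction is essentially a mixture of the fixed-price and pivot auctions of [2], and inequality (2) below is their $k$-highest auction. The new step is to give the fixed price $r/q$ probability exactly $q$. The auction then earns $r$ unconditionally, so we never need to track whether or when the optimal auction sells to a low bidder. This removes the four-part partition and both case distinctions.

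We quote the bound of [1] as it is stated in [3], and have not compared proofs with the text of [1]. As we recall it, that proof refines the partition of [2] over many thresholds, and the idea of using many thresholds belongs to its authors. Treating the low bidders as a single bidder of value $r$, which is implicit in Lemma 3.6, also appears in [3, 4].

# 2 Preliminaries

One item is for sale to a set $N$ of $n$ bidders. Their values $v\in[0,\infty)^N$ are drawn from an arbitrary joint distribution $\mathcal D$. An *allocation rule* gives the item to bidder $j$ with probability $x_j(v)\ge0$, where $\sum_j x_j(v)\le 1$. It is *deterministic* if all these probabilities are 0 or 1, and *monotone* if each $x_j$ is nondecreasing in $v_j$.

A mechanism also specifies expected payments $p_j(v)$. It is *truthful* (in expectation) if reporting $v_j$ maximizes bidder $j$'s expected profit whatever the others bid. It is *individually rational* if $p_j(v)\le v_jx_j(v)$. We require both properties on all bid vectors. The only outside result that we use is the following standard one.

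**Fact 2.1 (Myerson [6])** *Every truthful mechanism has a monotone allocation rule. Conversely, a monotone rule is truthful and individually rational with the payments*
$$p_j(v)=v_jx_j(v)-\int_0^{v_j}x_j(z,v_{-j})\,dz, \tag{1}$$
*and these are pointwise the largest payments with both properties.*

By an *auction* we therefore mean a monotone rule with the payments (1). These payments are linear in $x$ and satisfy $0\le p_j\le v_jx_j$. Charging $p_j/x_j$ to the winner alone ensures that nobody ever pays more than his value.

**Observation 2.2** *Fix $v_{-j}$ and impose a reserve on bidder $j$: set $x_j$ to zero on an initial interval of his bids. Then $x_j$ remains monotone, and his payment at the remaining bids does not decrease.*

Indeed, at those bids only the integral in (1) changes, and it can only shrink.

# 3 The Approximation Guarantee

Let $1\le k<n$. Let $K$ be the set of the $k$ highest bidders, with ties broken by index. The *$k$-lookahead auction* conditions $\mathcal D$ on the set $K$ and on the values outside it, and runs an optimal auction for $K$ under this distribution.

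A member of $K$ who raises his bid changes neither $K$ nor the bids outside it. The requirement of belonging to $K$ thus acts as a reserve. By Observation 2.2, the combined rule is monotone and earns at least as much as the conditional auctions.

The next two theorems hold in two settings: all auctions, including the benchmark, may be randomized, or all must be deterministic.[^1]

**Theorem 3.1 ([2, Theorem 5.1])** *For every $\mathcal D$, the optimal expected revenue is at most $\frac{3k-1}{2k-1}$ times that of the $k$-lookahead auction.*

**Theorem 3.2 ([1])** *For $k\ge2$, the factor can be lowered to $1+e^{-(1-1/k)}$.*

The algorithmic results of [2] follow as they do there. For completeness, Appendix A recalls the oracle model and gives the derivation.

**Corollary 3.3** *In the oracle model, the revenue of the optimal truthful-in-expectation mechanism can be approximated in polynomial time:*

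- *within $1+\frac1e+\epsilon<\frac32+\epsilon$ by a truthful-in-expectation mechanism, for any fixed $\epsilon>0$;*
- *within $1+e^{-1/2}<\frac53$ by a deterministic truthful mechanism.*

[^1]: A footnote in [2] also mentions Bayesian truthfulness, without proof. We make no claim about that notion, which is not preserved by conditioning on other bids; see [5].

## 3.1 The Analysis

Condition on $K$ and on the values outside $K$, and treat them as constants from now on. It suffices to prove the bounds under this conditioning and then average. Let $r$ be the highest value outside $K$, so that every value in $K$ is at least $r$.

Let $(x,p)$ be any auction for all $n$ bidders, and let $R$ be its conditional expected revenue. Let $L$ be the optimal conditional expected revenue of an auction for $K$. (If the optimum is not attained, take the supremum. We may assume that it is finite.) Our task is to bound $R$ in terms of $L$.

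For $q\in[0,1)$, call bidder $j$ *$q$-high* if $qv_j>r$. The revenue from such bidders,
$$H(q)=\mathbb E\Big[\sum_{j:\;qv_j>r}p_j(v)\Big],$$
is nondecreasing in $q$. Only members of $K$ can be $q$-high, and the restriction of $(x,p)$ to $K$ is an auction for $K$. Hence
$$H(q)\le L. \tag{2}$$

Let the *pivot* be a member of $K$ whose contribution to $H(q)$ is smallest. This choice depends on the distribution, and not on the bids of $K$. The other members of $K$ contribute at least $\theta H(q)$, where $\theta=1-\frac1k$.

**The $q$-Ticket Auction:** Let $S$ be the set of $q$-high bidders other than the pivot. If $S$ is empty, offer the item to the pivot at price $r$. Otherwise:

1. With probability $q$, sell the item to the lowest-numbered bidder in $S$ at price $r/q$.
2. With probability $1-q$, allocate according to $x$, but keep the item if the winner is not in $S$. Charge the payments (1) of this modified rule.

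For either outcome of the coin, this is an auction for $K$. The pivot has no influence on $S$, so he faces a posted price or no offer. In branch 1 the same holds for every other bidder: he faces the price $r/q$ unless a lower-numbered bidder is in $S$. In branch 2 every other bidder faces $x$ with the reserve $r/q$, and Observation 2.2 applies.

**Lemma 3.4** *For every $q\in[0,1)$, we have $\;r+\theta(1-q)H(q)\le L$.*

**Proof:** If $S$ is empty, the pivot pays $r$. If not, branch 1 contributes $q\cdot\frac rq=r$, and in branch 2 each $j\in S$ pays at least $p_j(v)$, by Observation 2.2. So on every profile the revenue is at least
$$r+(1-q)\sum_{j\in S}p_j(v).$$
By the choice of the pivot, the sum has expectation at least $\theta H(q)$. □

**Remark 3.5** The lemma holds in the deterministic setting as well. If $x$ is deterministic, then each outcome of the coin gives a deterministic auction for $K$, and each of the two earns at most $L$.

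**Lemma 3.6** $\;R\le r+\int_0^1H(q)\,dq$.

**Proof:** Fix $v$ and a bidder $j$ with $v_j>0$; bidders of value zero pay nothing. He is $q$-high for every $q>r/v_j$, and $\frac r{v_j}\,p_j\le rx_j$ by individual rationality. Therefore
$$p_j\le rx_j+\int_0^1p_j\cdot\mathbf 1[qv_j>r]\,dq .$$
Sum over $j$, use $\sum_jx_j\le1$, and take expectations. □

**Proof:** (of Theorem 3.1) Let $q=\frac{k-1}{2k-1}$, which solves $\theta(1-q)=q$. The integrand of Lemma 3.6 is at most $H(q)$ up to $q$, and at most $L$ afterwards by (2). With Lemma 3.4, this gives
$$R\;\le\; r+qH(q)+(1-q)L\;\le\; L+(1-q)L\;=\;\frac{3k-1}{2k-1}\,L. \qquad\square$$

**Proof:** (of Theorem 3.2) Let $c=1-e^{-\theta}$, which solves $\int_0^c\frac{dq}{\theta(1-q)}=1$. Bound the same integrand by Lemma 3.4 up to $c$, and by (2) afterwards:
$$R\;\le\; r+\int_0^c\frac{L-r}{\theta(1-q)}\,dq+(1-c)L\;=\;\big(1+e^{-\theta}\big)L. \qquad\square$$

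# A Appendix for Section 3

## A.1 Proof of Corollary 3.3

Theorems 3.1 and 3.2 do not depend on this appendix. Its two ideas, a linear program and a two-bidder rounding, are from [2]. The first efficient algorithm for optimal deterministic two-bidder auctions is due to Papadimitriou and Pierrakos [7].

In the *oracle model* [9, 2] we know the finite set $V_j$ of possible values of each bidder, and may query probabilities and conditional probabilities of profiles. The running time should be polynomial in $n$, $\sum_j|V_j|$ and the length of the numbers involved.

**Computing the auction.** Fix $k$. (If $n\le k$, take $K=N$; the auction below is then optimal.) Add 0 to every $V_j$ and let $G=\prod_{j\in K}V_j$. To obtain the conditional distribution, query each point of $G$, discard those at which $K$ is not the set of highest bidders, and normalize. If no probability remains, keep the item.

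Given a monotone rule $y$ for $K$, consider the rule that rounds each bid down to $V_j$ and then applies $y$. It is monotone and agrees with $y$ on $G$. Its payments on $G$ are no smaller, because rounding can only decrease the integral in (1). So it suffices to optimize over rounded rules.

For rounded rules, feasibility, monotonicity and revenue are all linear in the $k|G|$ variables $y_j(v)$, $v\in G$. An optimal one is thus found by a linear program of polynomial size. Theorem 3.2, with $k$ a large enough constant, gives the first claim.

**Removing randomness for $k=2$.** Let $y$ be the optimal rule just computed, and name the two bidders 1 and 2. For $u\in(0,1)$, let $y^u$ give the item to bidder 1 when $y_1>u$, and to bidder 2 when $y_2>1-u$. Since $y_1+y_2\le1$, these events are disjoint, so $y^u$ is a deterministic monotone rule.

We have $\int_0^1y^u\,du=y$, and the payments (1) are linear. Hence some $y^u$ earns at least as much as $y$. There are only $O(|G|)$ distinct rules $y^u$, so we can try them all. The resulting deterministic 2-lookahead auction earns as much as the randomized one, and Theorem 3.2 gives the second claim. □
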